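# An explicit bound on the number of limit cycles of nonlinear oscillators with odd damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the limit cycles of $\ddot z+\nu F(\dot z)+z=0$, where $F$ is an odd polynomial of degree $d$. Their number, with multiplicity, is at most $\exp[C(d+\log\kappa)^{35}]$ for every $\nu$. Here $C$ is an absolute constant, and $1/\kappa$ is the relative distance from certain turning points of $F$ to the other zeros of $F'$. If the oscillations of $F$ do not decrease, the bound depends on the degree alone. If $F$ has integer coefficients of modulus at most $H$, it is the exponential of a polynomial in $d$ and $\log H$, again for every $\nu$.

## 1. Introduction

Rayleigh's equation
$$\ddot z+\nu F(\dot z)+z=0 \tag{1}$$
becomes, with $x=\dot z$ and $y=-z$, the Liénard system
$$\dot x=y-\nu F(x),\qquad \dot y=-x. \tag{2}$$
Bounding its limit cycles for polynomial $F$ is the case of Hilbert's 16th problem singled out by Smale [1]. For odd $F$, Depassier and Mura [2] characterized the cycles as stationary points of a functional. They recovered the known criteria for $\nu\to0$ [3] and $\nu\to\infty$ [4], treated intermediate $\nu$ numerically, and asked whether the count can be made analytically.

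Lins, de Melo and Pugh [5] conjectured that there are at most $[(d-1)/2]$ cycles in degree $d$. This holds for odd $F$ of degree five [6] and, according to recent preprints, for all quintics [7] and for odd $F$ of degree seven [8]. It fails for general $F$ when $d\ge6$ [9].

Two kinds of upper bound are available in arbitrary degree. The preprint [10] proves that a bound depending only on $d$ exists, but gives no effective value. Ilyashenko and Panov [11] obtained the explicit bound $\exp\exp(M^{14d})$ for $\nu=1$ and monic $F$ of odd degree $d\ge5$ with coefficients at most $M\ge4$. An even degree version is in [12]. These explicit bounds diverge as the damping grows.

Here we obtain, for odd $F$, an explicit bound valid for all $\nu$ at once. A *turning point* is a positive zero $p$ of $F'$ of odd multiplicity. It is a *record* if $F(p)$ is the maximum or the minimum of $F$ on $[0,p]$.

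**Theorem.** *Let $F$ be an odd real polynomial of degree $d\ge3$, and let $\nu\neq0$. Let $\kappa\ge2$ be such that each turning point $p$ which is not a record satisfies at least one of the following conditions:*

*(A) $F'$ has no complex zero $z$ with $0<|z-p|<p/\kappa$;*

*(B) $|\nu F'(z)|\le\kappa^d$ for $|z|\le p$.*

*Then (1) has at most $\exp[C(d+\log\kappa)^{35}]$ limit cycles, counted with multiplicity, where $C$ is an absolute constant.*

Condition (A) does not involve $\nu$, allows multiple zeros, and holds for every $F$ with a suitable $\kappa$.

The use of complex extensions to count cycles comes from [11,13]. The coordinates for half orbits are those of [7,8], and the division into slow and fast motion is familiar from [4,9]. We also use the fact that Loewner's equation preserves a half plane [14]. The main new point is that at each relevant amplitude one of the two branches of a half orbit has a controlled complex extension, however large $\nu$ is. For the other branch, complete monotonicity is enough.

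Section 2 sets up the problem in phase space, and Section 3 treats weak and strong damping. In Section 4 we find the controlled branch and in Section 5 we count the cycles. Examples are given in Section 6 and a summary in Section 7.

## 2. Phase space formulation

We absorb $\nu$ into $F$ and write $f=F'$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive absolute constants. Put
$$D=C_*(d+\log\kappa),\qquad P=D^8,\qquad \epsilon_0=D^{-19},$$
where the large absolute constant $C_*$ is chosen last.

We use two classical inequalities for a real polynomial $g$ of degree at most $d$ on an interval $J$ [15]. Markov's inequality is $|g'|\le d^2\operatorname{osc}_Jg/|J|$ on $J$. By the inequalities of Remez and Bernstein, if $|g|\le1$ on $J$ outside a set of measure $2|J|/d^2$, then $|g|\lesssim1$ within complex distance $|J|/d^2$ of $J$.

### 2.1 Half orbits

For $x>0$ let $u=x^2/2$, $\phi(u)=F(x)$ and $k=\phi'=f(x)/x$. The orbit through $(a,F(a))$ has amplitude $a$, and we label it by $U=a^2/2$. Over $0<u<U$ it has two branches
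$$y=\phi(u)+\sigma V_\sigma(u;U),\qquad V_\sigma>0,\quad\sigma=\pm,$$
which we call its *sides*. We follow them inwards, with $s=U-u$. Then
$$V_s=\sigma k+\frac1V,\qquad(\sigma y)_s=\frac1V. \tag{3}$$

The endpoint values $r_\sigma(U)=V_\sigma(0;U)\ge0$ are nondecreasing. Where they are positive they are analytic, with positive derivative. Closed orbits are symmetric about the origin, so they correspond to the zeros of $r_+-r_-$. Multiplicities agree, because the return map is the square of an increasing half return map.

Let $S(a)=\max_{[0,a]}|F|$. Since $(V_++V_-)_s\ge4/(V_++V_-)$ and $-r_-\le\phi\le r_+$ on $[0,U]$,
$$r_++r_-\ge\max(2a,S(a)). \tag{4}$$

**Lemma 1.** *Fix $\sigma$ and $u_1>0$. For $w>w_0=r_\sigma(u_1)$, let $G(w)$ be the value at $u_1$ of the solution of (3) that equals $w$ at $u=0$. Each derivative $G^{(j)}$, $j\ge1$, has constant sign and nonincreasing modulus. Moreover $G$ is holomorphic on $|z-w|\le(w-w_0)/2$, and there*
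$$|G'(z)/G'(w)-1|\lesssim|z-w|/(w-w_0).$$

*Proof.* In the variable $y$, equation (3) is Loewner's equation with driving function $\phi$. If $\operatorname{Im}w>0$, then $\operatorname{Im}V$ increases with $u$, so the solution exists up to $u_1$. Thus $G$ maps the upper half plane into itself, and it is real analytic on $(w_0,\infty)$. Nevanlinna's representation [16] gives
$$G'(z)=\text{const}+\int_{v\le w_0}\frac{d\mathfrak m(v)}{(z-v)^2},$$
with a nonnegative constant and a nonnegative measure. Both assertions follow. ∎

### 2.2 The local scale

Fix a small absolute constant $c_0$. Let $\ell(U)$ be the largest $\ell\le U/2$ such that $|k|\le c_0\ell^{-1/2}$ on the complex disc of centre $U$ and radius $\ell$. This function is 1-Lipschitz. Put
$$\delta=\sqrt\ell,\qquad\hat U=U-\ell(U)/2.$$
Without an argument, $\ell$ and $\delta$ refer to the amplitude under consideration. The *natural length* of a set is $\int du/\ell(u)$.

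**Lemma 2.** *The function $\alpha(U)=V_\sigma(\hat U_0;U)$ is holomorphic on $|U-U_0|<\ell(U_0)/10$. There $\alpha/\delta(U_0)$ and $\delta(U_0)\alpha'$ are within $1/4$ of $1$.*

*Proof.* Set $u=U_0+\ell\tilde u$ and $y=\phi(U_0)+\delta\tilde y$. Orbits satisfy $d\tilde u/d\tilde y=\tilde\phi(\tilde u)-\tilde y$, with $|\tilde\phi|\le c_0$ on the unit disc. For complex $|\tilde U|\le1/8$ and $|\tilde y|\le5/4$, the orbit labelled $\tilde U$ is $\tilde u=\tilde U-\tilde y^2/2+O(c_0)$. By Rouché's theorem, $\alpha/\delta=(1+2\tilde U)^{1/2}+O(c_0)$. Cauchy's estimate gives the derivative. ∎

For $u\le\hat U$ define
$$\tau_\sigma(u;U)=\int_u^{\hat U}V_\sigma^{-2}\,du,\qquad m(u)=\max_{[u,U]}|k|.$$
The variational equation of (3) gives
$$\partial_UV_\sigma(u;U)\asymp\delta^{-1}e^{-\tau_\sigma(u;U)}. \tag{5}$$
We also have
$$V_\sigma(u;U)\gtrsim\delta(u),\qquad V_\sigma(u;U)\ge\min\{\delta(U)/2,\ 1/m(u)\}. \tag{6}$$
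For the first inequality, compare with the smaller orbit $U'$ for which $\hat U'=u$. For the second, note that $V_s>0$ whenever $|k|V<1$.

### 2.3 Small amplitudes

Let $\gamma=e^{-C_0d}$, with $C_0$ a large absolute constant. Let $a_1$ be the largest number such that $|f|\le\gamma$ on $|z|\le4a_1$, with $a_1=0$ if there is none.

**Lemma 3.** *There are $O(d)$ cycles of amplitude at most $a_1$.*

*Proof.* The scaling $F(x)\mapsto F(\lambda x)/\lambda$ lets us take $a_1=1$. In polar coordinates, for complex initial radius $|\zeta|\le3$, the displacement after half a turn is holomorphic and equals
$$-\int_0^\pi F(\zeta\sin\theta)\sin\theta\,d\theta+O(\gamma^2).$$
It is $O(\gamma)$. Since $\max_{|z|\le4}|f|=\gamma$, the integral is a polynomial with a coefficient of modulus at least $\gamma C^{-d}$. For large $C_0$, the displacement therefore has modulus at least $\gamma C^{-d}/2$ somewhere on $|\zeta|=1$. Jensen's formula allows $O(d)$ zeros in $|\zeta|\le2$, and these include all the cycles in question. ∎

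By Bendixson's criterion, every amplitude of a cycle exceeds the first turning point $p_1$. If there is no turning point, there is no cycle. The scaling above preserves the hypotheses of the theorem, so we may assume $\max(a_1,p_1)=1$. Then
$$f\text{ has a zero in }(0,1],\qquad\max_{|z|\le4}|f|\ge e^{-D}. \tag{7}$$
It remains to count the cycles with $a\ge1$.

For $a\ge1$, let $p$ be the last turning point not exceeding $a$, and put
$$q=\max(1,p),\qquad x_0=q/(32d^2).$$
Call $U$ *admissible* if $a\ge1$ and both $r_\pm(U)\ge\frac14\max(q,S(q))$. The admissible set consists of at most $d$ intervals. By (4), it contains every $U$ with $a\ge1$ and $1/3\le r_+/r_-\le3$.

For admissible $U$,
$$V_\sigma\ge q/8\qquad\text{when }x\le x_0. \tag{8}$$
Indeed, Markov's inequality on $[-q,q]$ gives $|F|\le r_\sigma/8$ there. As long as $V_\sigma\ge r_\sigma/2$, (3) gives $\sigma y\ge r_\sigma-x^2/r_\sigma\ge7r_\sigma/8$. So the inequality $V_\sigma\ge r_\sigma/2$ persists from $x=0$ to $x_0$.

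## 3. Weak and strong damping

Define $\omega(x)$ by $\omega^{-2}=\sum|x-z|^{-2}$, summed over the $d$ zeros of $zf(z)$ with multiplicity. A point $x\ge1/(32d^2)$, or the corresponding $u$, is *strong* if $f(x)^2\omega(x)\ge D^{20}x$. Otherwise it is *weak*.

### 3.1 The two regions

**Lemma 4.** *Each region consists of $O(d)$ intervals. The weak region has natural length $O(D^{25})$. In the strong region, $|k'|\le\epsilon_0|k|^3$ and $\ell\asymp k^{-2}$.*

*Proof.* Away from the zeros of $f$, the strong region is given by $f^6\ge D^{40}x^2f^2\omega^{-2}$. This is a polynomial inequality of degree $O(d)$.

At a strong point $k^{-2}\le x\omega/D^{20}$, and hence $|k'|\le d|k|/(x\omega)\le\epsilon_0|k|^3$. On the $u$-disc of radius $k^{-2}$, the variable $x$ moves by at most $2\omega/D^{20}$. So $|k|$ at most doubles there, and $\ell\asymp k^{-2}$.

Now consider the dyadic intervals $[Y,2Y]$. For all but $O(d)$ of them, $f$ has no zero with modulus in $[Y/2,4Y]$. On such an interval with $Y\ge8$ we have $\omega\ge Y/(2\sqrt d)$ and
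$$|f(x)|\ge3^{-d}\max_{|z|\le Y}|f|\gtrsim3^{-d}e^{-D}Y.$$
The last step uses (7) and the maximum principle for $f(z)/(z-p_1)$. The interval is therefore strong once $Y\ge e^{CD}$. So the weak region splits into $O(D)$ intervals $J$, each contained in some $[Y,2Y]$.

Outside a subset of $J$ of measure $2|J|/d^2$, all zeros are at distance at least $|J|/d^3$. There $f^2\lesssim D^{20}d^4Y/|J|$. By Remez and Bernstein, the same bound holds for $|f|^2$ within distance $|J|/d^2$ of $J$. Hence $\ell\gtrsim Y|J|/D^{24}$ on $J$, and $J$ has natural length $O(D^{24})$. ∎

### 3.2 Strong damping

On a strong interval, side $\sigma$ is *slow* if $\sigma k<0$ and *fast* if $\sigma k>0$. The quantity $\xi=|k|V$ satisfies
$$\xi_s=k^2(\mp1+1/\xi+\theta\xi),\qquad|\theta|\le\epsilon_0, \tag{9}$$
with the upper sign on the slow side.

**Lemma 5.** *Let $[u,U]$ be strong, with natural length $t$ and $u\le\hat U$. Then $|\log(\delta(u)/\delta(U))|\lesssim1+\epsilon_0t$. On the slow side, $c\le\xi\le2$ and $ct-C\le\tau\le Ct$. On the fast side, $\tau\lesssim1+\epsilon_0t$.*

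*Proof.* The first assertion follows from Lemma 4. We have $\xi\ge c$ by (6), and $\xi\le2$ at $\hat U$. On the slow side, (9) preserves $\xi\le2$. On the fast side it gives $\xi\ge\min(c+t'/2,\,1/(2\epsilon_0))$, where $t'=\int_u^{\hat U}k^2du$. Now integrate $d\tau=dt'/\xi^2$ and use $\ell\asymp k^{-2}$. ∎

The next estimate compares two orbits.

**Lemma 6.** *Let $U_1<U_2$ with $U_1$ admissible. Put $V_i=V_\sigma(\cdot\,;U_i)$ and*
$$X=\int_0^{\hat U_1}\Big(\frac1{V_1}-\frac1{V_2}\Big)\frac{du}{V_2},\qquad\Gamma=\int_0^{\hat U_1}\Big(\frac1{V_1^2}-\frac1{V_2^2}\Big)du.$$
*Then $X\le2D^{-9}\Gamma+CD^{25}$.*

*Proof.* Write $X_s,\Gamma_s$ for the integrands, and put $\Delta=V_2-V_1$. Then $\Delta_s=-\Delta/(V_1V_2)$ and $X_s=-\Delta_s/V_2\le V_1^{-2}$.

By (6), (8) and Lemma 4, the weak region and the region $x\le1/(32d^2)$ contribute $O(D^{25})$. A strong interval on which $\sigma$ is fast contributes at most $1$, because $V_2$ increases with $s$ and $\Delta\le V_2$.

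Consider a strong interval on which $\sigma$ is slow. Put $\epsilon=D^{-9}$, $\xi=|k|V_2$ and $\xi_0=1+2/\epsilon$, so that $\epsilon_0\xi_0^2\le1/2$. By (9), once $\xi\le\xi_0$ this inequality persists. The interval thus has at most two parts.

On the part where $\xi>\xi_0$, the ratio $\eta=\Delta/V_2\in(0,1)$ satisfies
$$\eta_s=-X_s+(\xi-1)\eta/V_2^2.$$
Treating the cases $V_2\ge V_1/\epsilon$ and $V_2<V_1/\epsilon$ separately, we find
$$X_s\le\epsilon\Gamma_s+\frac{\eta}{\epsilon V_2^2}\le\epsilon\Gamma_s+\tfrac12(\eta_s+X_s).$$
So this part contributes at most $1+2\epsilon\int\Gamma_s$.

On the part where $\xi\le\xi_0$, we have $\epsilon_0k^2\le1/(2V_1V_2)$. Therefore
$$-(|k|\Delta)_s\ge\frac{|k|\Delta}{2V_1V_2}=\frac\xi2X_s\gtrsim X_s. \tag{10}$$
This part contributes $O(\xi_0)$. Summing over the $O(d)$ strong intervals proves the lemma. ∎

## 4. Tame sides

We say that side $\sigma$ is *tame* at $U$ if
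$$V_\sigma(u;U)\ge\frac\delta P\,e^{-\tau_\sigma(u;U)/2}\qquad(0\le u\le\hat U). \tag{11}$$
Put $\rho=\rho(U)=c_1\ell(U)/P$, with $c_1$ a small absolute constant.

**Lemma 7.** *Let $\sigma$ be tame at an admissible $U$. Then $r_\sigma$ is holomorphic on the disc of centre $U$ and radius $\rho$, and $|r_\sigma'/r_\sigma'(U)-1|\le1/2$ there. In particular $|r_\sigma''/r_\sigma'|\lesssim P/\ell$ at $U$. For $u_1\le\hat U$,*
$$-\partial_U\int_0^{u_1}V_\sigma^{-2}du\lesssim\frac P\ell\,e^{-\tau_\sigma(u_1;U)/2}. \tag{12}$$

*Proof.* Move the amplitude within the disc. By Lemma 2, the value of $V$ at $\hat U$ changes by some $h$ with $|h|\lesssim c_1\delta/P$. Let $\tilde V=V+\Delta$ be the new solution. Then
$$\Delta=h\exp\Big(-\tau+\int\frac\Delta{\tilde V}\,d\tau\Big).$$
As long as $|\Delta|\le2|h|e^{-\tau}$, (11) gives $|\Delta|/V\lesssim c_1e^{-\tau/2}$. The integral is then $O(c_1)$, so the assumed bound persists down to $u=0$.

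The derivative of the transition from $\hat U$ to $0$ changes by the factor $\exp\int(V^{-2}-\tilde V^{-2})du=1+O(c_1)$. Together with Lemma 2, this proves the first assertion.

The left side of (12) equals $2\int(\partial_UV/V)\,d\tau$. It is bounded by (5) and (11). ∎

From each interval of strong admissible points, remove the initial part of natural length $D^3$, or the whole interval if it is shorter. Call what remains the *core*.

**Lemma 8.** *At every admissible $U$ at least one side is tame. The core can be divided into $O(D^2)$ intervals, on each of which a fixed side is tame.*

*Proof.* Let $\sigma_0$ be the sign for which $\sigma_0F$ decreases just to the right of $p$. At a strong point this is the slow side. We write $u_b=b^2/2$ for any $b>0$.

Suppose that $\sigma\phi$ attains its maximum over $[0,U]$ at $u'$. Since $\sigma y$ increases with $s$,
$$\begin{aligned}&V_\sigma(u)\ge V_\sigma(u')\ \text{ for }u\le u',&&\text{if }u'\le\hat U,\\&V_\sigma(u)\ge\delta/2\ \text{ for }u\le\hat U,&&\text{if }u'\ge\hat U.\end{aligned} \tag{13}$$

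If $a>16d^2p$, Markov's inequality gives $|F|\le S(a)/16$ on $[0,p]$. Since $F$ is monotone on $[p,a]$, the function $-\sigma_0F$ is largest at $a$. By (13), side $-\sigma_0$ is tame.

From now on let $a\le16d^2p$. Then $a/(512d^4)\le x_0\le p/2$ and $\delta\le8d^2q$. Put $\mu(u)=\delta m(u)$ and $\mu_0=\mu(u_{x_0})$. Call $u\in[u_{x_0},\hat U]$ *steep* if $\mu(u)\ge P$. By (6) and (8), inequality (11) can fail only at steep points, and on all of $[0,\hat U]$
$$V_\sigma\ge\delta/\max(P,\mu_0). \tag{14}$$

*Step 1: contraction.* Let $\operatorname{osc}(u)$ be the oscillation of $\phi$ on $[u,U]$. Say that $\sigma$ *leads* at $u$ if
$$\max_{[u,U]}\sigma(\phi-\phi(U))\ge\tfrac12\operatorname{osc}(u).$$
At each point at least one side leads. For a leading side, (3) and the Cauchy–Schwarz inequality give
$$\tfrac12\operatorname{osc}(u)\le2\delta+\int_u^{\hat U}\frac{du}{V_\sigma}\le2\delta+\sqrt{s\tau_\sigma}.$$
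Markov's inequality on $[x,a]$, with $x\ge x_0$, gives
$$m(u)\lesssim d^6\operatorname{osc}(u)/s. \tag{15}$$
Since $s\ge\delta^2/2$, we obtain
$$\mu(u)\lesssim d^6\sqrt{1+\tau_\sigma(u)}. \tag{16}$$
By (6) and (16), inequality (11) holds wherever $\sigma$ leads.

We also obtain the following rule.

> (R) Suppose that $\sigma$ leads at a steep point $u_1$, that (11) holds on $[u_1,\hat U]$, and that $\mu_0\le e^{CD^2}\mu(u_1)$. Then $\sigma$ is tame.

Indeed, $\mu(u_1)\ge D^8$, so (16) gives $\tau_\sigma(u_1)\ge c\mu(u_1)^2/D^{12}\ge2\log\mu_0$. Then (14) gives (11) on $[0,u_1]$.

*Step 2: the case $\mu_0\le e^{CD^2}$.* If there is no steep point, both sides are tame. Otherwise apply (R) to a side that leads at the largest steep point.

If in addition $U$ is in the core, then $\sigma_0$ is tame. By Lemma 5, $V_{\sigma_0}\gtrsim\delta$ from $\hat U$ down to natural distance $D^3$ from $U$. Beyond that point $\tau_{\sigma_0}\gtrsim D^3$, and (14) applies.

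*Step 3: $p$ is a record.* Side $\sigma_0$ leads at every $u\ge u_p$, and $\sigma_0\phi$ is largest at $u_p$. By Step 1 and (13), $\sigma_0$ is tame.

*Step 4: $p$ satisfies (B).* On $|z|\le a$ we have $|f|\le(16d^2\kappa)^d$. Hence $\mu_0\le e^{CD^2}$, and Step 2 applies.

*Step 5: $p$ satisfies (A).* Put $b_\pm=p(1\pm e^{-2D})$ and choose
$$(b,\sigma)=(b_+,\sigma_0)\ \text{ if }a\ge b_+,\qquad(b,\sigma)=(b_-,-\sigma_0)\ \text{ if }a<b_+.$$
Every zero of $f$ is at distance at least $pe^{-2D}$ from $b$. Comparing the linear factors of $f$ gives
$$\mu_0\le e^{CD^2}\delta|k(u_b)|. \tag{17}$$
If $\delta|k(u_b)|<P$, Step 2 applies. Otherwise $u_b$ is steep. We claim that $\sigma$ then leads at every steep $u\ge u_b$, so that $\sigma$ is tame by (R).

For $a\ge b_+$ the claim holds because $\sigma_0F$ decreases on $[b_+,a]$.

For $a<b_+$, the zero $p$ dominates the logarithmic derivative of $k$ on $(p,a]$. So $|k|$ increases there and is at most $1/\delta$. A steep $u$ therefore lies below $u_p$, and $\phi$ oscillates by at most $s/\delta$ on $[u_p,U]$. On the other hand, (15) gives $\operatorname{osc}(u)\ge4s/\delta$. Since $\sigma\phi$ decreases on $[u,u_p]$,
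$$\sigma(\phi(u)-\phi(U))\ge\operatorname{osc}(u)-2s/\delta\ge\tfrac12\operatorname{osc}(u).$$
This proves the claim, and with it the first assertion of the lemma.

*Step 6: dividing the core.* For each turning point $p$, cut at $a=16d^2p$, at $a=b_+$, and where $|k(U)|=|k(u_{b_\pm})|/P^2$. This gives $O(D^2)$ intervals. Only Step 5 needs comment, and there we use $\delta\asymp1/|k(U)|$. If $|k(U)|\le|k(u_b)|/P^2$, then $\delta|k(u_b)|\ge P$ and $\sigma$ is tame. Otherwise (17) and Step 2 show that $\sigma_0$ is tame. ∎

## 5. Counting the limit cycles

Define
$$I=\log(r_+'/r_-'),\qquad\Sigma=\{U\text{ admissible}:|I(U)|\le1\}.$$
We first show that $\Sigma$ is short. We then show that a cluster of many cycles would produce a long interval in $\Sigma$.

### 5.1 The length of $\Sigma$

**Lemma 9.** *The set $\Sigma$ is covered by $O(D^2)$ intervals of total natural length $O(D^{27})$.*

*Proof.* By Lemmas 4 and 8, it suffices to cover $\Sigma\cap J$ by two intervals of natural length $O(D^{25})$, where $J$ is one of the intervals of Lemma 8. Changing $F$ to $-F$ exchanges the sides, so we may assume that $-$ is slow on $J$.

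Let $U_1<U$ be points of $J$ at natural distance $t$. Put
$$\delta_1=\delta(U_1),\qquad\alpha(U)=V_+(\hat U_1;U),\qquad\beta(U)=V_-(\hat U_1;U).$$
By (5) and Lemma 5,
$$\delta_1\alpha'\gtrsim e^{-C\epsilon_0t},\qquad e^{-Ct}\lesssim\delta_1\beta'\lesssim e^{-ct}. \tag{18}$$
Let $\Gamma_\sigma\ge0$ be the integral $\Gamma$ of Lemma 6 for the pair $U_1,U$. The variational equation gives
$$\log\frac{r_+'(U)}{r_+'(U_1)}=\log\frac{\alpha'(U)}{\alpha'(U_1)}+\Gamma_+,\qquad\log\frac{r_-'(U)}{r_-'(U_1)}=\log\frac{\beta'(U)}{\beta'(U_1)}+\Gamma_-. \tag{19}$$
If both points lie in $\Sigma$, the two left sides differ by at most $2$. Hence
$$\Gamma_-\ge ct-C. \tag{20}$$

Suppose first that $-$ is tame on $J$. Integrate (12) from $U_1$ to $U$, with $u_1=\hat U_1$, and use Lemma 5. This gives $\Gamma_-\lesssim P$. So $t\lesssim P$, as required.

Suppose now that $+$ is tame on $J$. By Lemma 7, the first left side in (19) is $O(Pt)$. For two points of $\Sigma$ it follows that
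$$\Gamma_-\lesssim P(1+t). \tag{21}$$
Assume that $U_1<U_2<U_3$ lie in $\Sigma\cap J$, and that both successive natural distances exceed a large constant times $D^{25}$. Let $t$ be the first of these distances. Put
$$V_i=V_-(\cdot\,;U_i),\qquad\Gamma_{ij}=\int_0^{\hat U_1}(V_i^{-2}-V_j^{-2})\,du.$$
By (20) and (21), $1\le\Gamma_{12}\lesssim Pt$.

We also have $\Gamma_{23}\ge1$. To see this, apply (20) to $U_2,U_3$. The extra range $[\hat U_1,\hat U_2]$ contributes only $O(1)$, by (10), since $V_2\asymp V_3\asymp1/|k|$ there.

Consider the ratio $R=(V_3-V_2)/(V_2-V_1)$. Integration of (18), with $dU=\ell\,dt$ and Lemma 5, gives $R\lesssim e^{-ct}$ at $\hat U_1$. By (3),
$$(\log R)_s=\Big(\frac1{V_1}-\frac1{V_3}\Big)\frac1{V_2}>0.$$
Convexity gives $V_2^{-j}-V_3^{-j}\le R\,(V_1^{-j}-V_2^{-j})$ for $j=1,2$.

The case $j=2$ yields $1\le\Gamma_{23}\le R|_{u=0}\,\Gamma_{12}$. So $R$ must reach the value $1/\Gamma_{12}\le1$. The case $j=1$ yields $(\log R)_s\le2X_s$ while $R\le1$, where $X$ refers to the pair $V_1,V_2$. With Lemma 6 we conclude that
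$$ct-C-\log(CPt)\le2X\lesssim t/D+D^{25}.$$
Thus $t\lesssim D^{25}$, a contradiction. No such triple exists, and two intervals suffice. ∎

### 5.2 The cycles in a short interval

**Lemma 10.** *Let $U_0$ be the label of a cycle with $a\ge1$. If $[U_0,U_0+\rho(U_0)/48]$ contains $n$ cycles, counted with multiplicity, then $\log n\lesssim D^{35}$.*

*Proof.* We may assume that $n$ is large and, by symmetry, that $-$ is tame at $U_0$. Put
$$w_*=r_-(U_0),\qquad\lambda=\rho\,r_-'(U_0)/2,\qquad\alpha=V_+(\hat U_0;\cdot).$$
By Lemmas 2 and 7, $\chi=\alpha\circ r_-^{-1}$ is holomorphic on $|w-w_*|<\lambda$. There $|\chi'|\asymp\chi_*:=\chi'(w_*)$.

Let $G$ be the function of Lemma 1 for side $+$ and $u_1=\hat U_0$. Then
$$G(r_+(U))=\alpha(U)=\chi(r_-(U)). \tag{22}$$
The cycles thus give zeros $w_1\le\dots\le w_n$ of $G-\chi$ in $[w_*,w_*+\lambda/16]$.

*Step 1: interpolation.* A divided difference of order $n-1$ is an average of the derivative of that order, divided by $(n-1)!$. Since $|G^{(n-1)}|$ is nonincreasing, for $w\ge w_n$ we have
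$$|G[w_1,\dots,w_{n-1},w]|\le|G[w_1,\dots,w_n]|=|\chi[w_1,\dots,w_n]|.$$
By Cauchy's estimate, the divided differences of $\chi$ of this order on $[w_*,w_*+\lambda/8]$ are $O(\chi_*\lambda(2/\lambda)^{n-1})$. Newton's formula gives
$$|G-\chi|\lesssim\chi_*\lambda4^{-n}\qquad\text{on }[w_*+\lambda/16,\,w_*+\lambda/8].$$
By Rolle's theorem, $G'-\chi'$ has $n-1$ zeros in $[w_1,w_n]$. The same argument gives $|G'-\chi'|\lesssim\chi_*4^{-n}$ on the same interval.

Let $r_-(U)$ lie in the middle third of that interval. By (22),
$$|r_+-r_-|\lesssim\lambda4^{-n},\qquad e^I=\chi'(r_-)/G'(r_+)=1+O(4^{-n}).$$
We have found a window $[U-\rho(U)/200,\,U]$ on which $|I|\lesssim4^{-n}$ and $1/3\le r_+/r_-\le3$.

*Step 2: propagation.* Suppose that on such a window $|I|\le\varepsilon\le1$ and $1/3\le r_+/r_-\le3$. Then $U$ is admissible, so one side is tame at $U$. By Lemma 7, the derivative of its endpoint function varies by a bounded factor on the window. Since $|I|\le1$, so does the derivative of the other endpoint function, which we call $r$.

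Apply Lemma 1 to this other side, with $u_1=\hat U$. We have
$$r(U)-w_0\ge r(U)-r(U-\rho/200)\gtrsim\rho\,r'(U).$$
So $G'$ is nearly constant on a disc of radius $c\rho\,r'(U)$ about $r(U)$. Let $\alpha$ now be the function of Lemma 2 for this side at $U$. Then $r=G^{-1}\circ\alpha$ is holomorphic, with nearly constant derivative, on a disc of radius $c\rho$ about $U$.

Hence $I$ is holomorphic and $O(1)$ on that disc, and $|I|\le\varepsilon$ on its left radius. Near the centre, this radius has harmonic measure at least $1/2$ in the slit disc. The two constants theorem gives
$$|I|\le C\varepsilon^{1/2}\qquad\text{on }[U,\,U+c'\rho].$$

*Step 3: iteration.* The bounds $1/3\le r_+/r_-\le3$ persist to the right as long as $|I|\le1$, because then $r_+'/r_-'\in[1/e,e]$. Also $U-\rho(U)/200$ increases with $U$, so each new window lies in the interval already covered.

We may therefore repeat Step 2. After $j$ steps the bound on $|I|$ is $C^2(C4^{-n})^{2^{-j}}$. This is at most $1$ as long as $2^j\le cn$. Each step advances a natural length at least $c/P$.

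Thus $\Sigma$ contains an interval of natural length at least $c(\log n-C)/P$. By Lemma 9, $\log n\lesssim PD^{27}=D^{35}$. ∎

### 5.3 Proof of the theorem

Every cycle with $a\ge1$ is admissible. Outside the cover of Lemma 9, the admissible set consists of $O(D^2)$ intervals. On each of them $r_+'-r_-'\ne0$, so each carries at most one cycle, which is simple.

Inside the cover, start at the first cycle and take the interval of Lemma 10. Continue from the first cycle not yet included, and so on. Each interval has natural length at least $c/P$, so $O(PD^{27})$ intervals are used. Each contains at most $\exp(CD^{35})$ cycles.

Adding the $O(d)$ cycles of Lemma 3 gives at most $\exp(CD^{35})$ in all, which is the stated bound. ∎

## 6. Examples

*Nondecreasing oscillations.* Let $0=p_0<p_1<p_2<\cdots$ be the origin and the turning points. Suppose that the swings $|F(p_j)-F(p_{j-1})|$ do not decrease. Then every turning point is a record, and we may take $\kappa=2$. For all such $F$ and all $\nu\ne0$, there are at most
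$$\exp(Cd^{35})$$
cycles. The same bound holds when $|F(p_j)|$ increases with $j$, the case in which the large $\nu$ criterion of [2] retains every turning point. The Chebyshev polynomials of odd degree are examples of the first kind.

*Separated zeros.* Let $F'=\prod_j(x^2-b_j^2)^{m_j}$, with $b_1>0$ and $b_{j+1}\ge(1+1/d)b_j$. Then (A) holds with $\kappa=d+1$. The bound is again $\exp(Cd^{35})$ for all $\nu$, however large the multiplicities and the ratios $b_{j+1}/b_j$ may be.

*Integer coefficients.* Let $F$ have integer coefficients of modulus at most $H$. The squarefree part of $F'$ in $\mathbb Z[x]$ has some degree $m<d$ and Mahler measure $\mathcal M\le d^2H$. Its zeros have modulus at most $\mathcal M$. By Mahler's inequality [17], they are at least $m^{-(m+2)/2}\mathcal M^{1-m}$ apart. So (A) holds with $\log\kappa\lesssim d\log(dH)$. For every real $\nu\neq0$ there are at most
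$$\exp[C(d\log dH)^{35}]$$
cycles.

*The setting of Ilyashenko and Panov.* Let $\nu=1$, and let $F$ be odd and monic with coefficients of modulus at most $M\ge4$. The zeros of $F'$ lie in $|z|\le2M$, where $|F'|\le(CM)^d$. So (B) holds with $\kappa=CM$, and no separation is needed. For odd $F$, the bound $\exp\exp(M^{14d})$ of [11] is replaced by
$$\exp[C(d+\log M)^{35}].$$

## 7. Summary

For every odd polynomial $F$ we have obtained an explicit bound on the number of limit cycles of (1) that holds for all $\nu\ne0$. It includes multiple cycles and degenerate turning points. It therefore bounds analytically the number of true solutions of the variational problem of [2], although it does not give their exact number.

The exponent $35$ has not been optimized, and the proof uses the symmetry of the equation. We have not obtained an explicit bound in terms of $d$ alone for all odd $F$. Conditions (A) and (B) enter only in Lemma 8. A bound of the form $\exp(d^C)$ is left open only when some turning point is not a record, has another zero of $F'$ exponentially close to it, and comes with exponentially large damping.
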